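# A short proof that the minimal-degree test detects a late changepoint in preferential attachment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bet, Bogerd, Castro and van der Hofstad proved that a change in the parameter of a preferential attachment graph at time $n-cn^\gamma$, with $1/2<\gamma<1$, can be detected from the final graph even when the initial parameter is unknown. We give a short, self-contained proof for the same test. It uses a second-moment recursion, the inequalities of Chebyshev and Jensen, and two algebraic identities for the score. It covers every delay between $\sqrt n$ and $n$ and removes a logarithmic factor from the threshold.

## 1. Introduction

### The model and the test

Fix an integer $m\ge1$ and reals $\delta_0,\delta_1>-m$. The graph $G_1$ consists of vertices $0$ and $1$ joined by $m$ edges. For $t=2,\dots,n$, the graph $G_t$ is obtained by adding vertex $t$ and attaching its $m$ edges one at a time. Each edge goes to one of the vertices $0,\dots,t-1$, chosen with probability proportional to its current degree plus $\theta_t$, where
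$$\theta_t=\delta_0\ \text{ for } t\le\tau,\qquad \theta_t=\delta_1\ \text{ for } t>\tau,\qquad \tau=n-\Delta .$$
The delay $\Delta$ depends on $n$. The null hypothesis is that $\theta_t\equiv\delta_0$. Only the unlabelled graph $G_n$ is observed.

Let $N_k(t)$ and $N_{>k}(t)$ count the vertices of $G_t$ with degree equal to $k$ and greater than $k$. Fix a compact interval $I\subset(-m,\infty)$ with $\delta_0$ in its interior. Let $\hat\delta$ be any maximiser over $I$ of the null log-likelihood
$$\ell(\delta)=\sum_{k\ge m}N_{>k}(n)\log(k+\delta)-\sum_{t=2}^n\sum_{i=1}^m\log\big(t\delta+2m(t-1)+i-1\big).$$
Put
$$\lambda(\delta)=\frac{m(m+\delta)}{2m+\delta},\qquad p_m(\delta)=\frac1{1+\lambda(\delta)}.$$
The test statistics of [1], for known and unknown $\delta_0$ respectively, are
$$T=N_m(n)-np_m(\delta_0),\qquad Q=N_m(n)-np_m(\hat\delta).$$
We write $x_n\ll y_n$ for $x_n/y_n\to0$.

### Previous results

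The main result of Bet, Bogerd, Castro and van der Hofstad is the following. Numbering and comparisons refer to the arXiv version of their paper.

**Theorem A** ([1, Theorem 3.4]). *Let $\delta_0,\delta_1$ be interior to $I$. Let $a_n\gg\sqrt n\log n$ and $a_n=n^{1/2+o(1)}$. The test that rejects when $|Q|\ge a_n$ has type-I error tending to $0$. If $\delta_1\ne\delta_0$ and $\Delta=\lfloor cn^\gamma\rfloor$ with $c>0$ and $1/2<\gamma<1$, its type-II error also tends to $0$.*

The exponent $1/2$ is optimal. Du, Gong and Xu [7] proved that all tests are powerless when $\Delta\ll\sqrt n$, after partial progress by Kaddouri, Naulet and Gassiat [11]. Earlier changepoints in trees were studied in [3, 4].

The only proof of Theorem A that I know is in [1, Sections 7–8 and the appendix]. It expands the expected score under the alternative by following individual vertices. This needs a truncation in the degree and a stopping-time estimate for vertices that receive several late edges. It then compares $\hat\delta$ with a deterministic "population" estimator, using concentration uniformly in $\delta$. From Gao and van der Vaart [8] it imports the uniform convergence of two derivatives of the likelihood and the uniqueness of the zero of the limiting score.

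### What is new

We give a proof that needs none of these steps. Both halves of Theorem A follow from one law of large numbers. Set
$$p=p_m(\delta_0)\in(0,1),\qquad b=(\delta_1-\delta_0)\frac{2m+\delta_0}{2m+\delta_1},$$
$$h=\lambda(\delta_0)-\lambda(\delta_1)=\frac{m^2(\delta_0-\delta_1)}{(2m+\delta_0)(2m+\delta_1)}.$$

**Theorem 1.** *Let $\sqrt n\ll\Delta\ll n$, and let $\delta_1>-m$ be arbitrary, possibly equal to $\delta_0$. Then, in probability,*
$$\frac T\Delta\to ph,\qquad \frac{n(\hat\delta-\delta_0)}\Delta\to b,\qquad \frac Q\Delta\to p(1-p)h .$$

**Corollary 2.** *Let $\sqrt n\ll a_n\ll n$. The test that rejects when $|Q|\ge a_n$ has type-I error tending to $0$. Its type-II error tends to $0$ whenever $\delta_1\neq\delta_0$ and $a_n\ll\Delta\ll n$. The same holds with $T$ in place of $Q$.*

*Proof.* The null model is the case $\delta_1=\delta_0$, with any choice of $\Delta$. Choosing $\Delta=\lfloor a_n\rfloor$ gives $Q/a_n\to0$ in probability, since $h=0$. Under the alternative $h\ne0$, so $|Q|/a_n\to\infty$ in probability. The argument for $T$ is the same. ∎

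Corollary 2 contains Theorem A. It also drops the factor $\log n$, the power form of $\Delta$, and the condition $\delta_1\in I$. The constants in Theorem 1 are those computed in [1].

The simplification comes from two identities. Identity (7) gives the conditional drift of the score exactly, at any parameter value, before and after the change. Identity (9) shows that the rescaled score is monotone up to $O(\log n)$. The signs of the score at two deterministic points therefore locate $\hat\delta$.

The other ideas are standard:

- The degree recursion in Lemma 3 goes back to [5, 6].
- Writing the score as a sum over attachments, which is a martingale at the true parameter, comes from [8]. It uses a counting identity of [9].
- Locating an estimator by the signs of a monotone estimating function is classical [13, Lemma 5.10].

Section 2 is the entire proof and invokes no result from these works. Section 3 is an optional complement on calibration.

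## 2. Proof of Theorem 1

Until Section 2.5 we assume only that $\Delta\ll n$. Constants in $O(\cdot)$ are deterministic and may depend on $m,\delta_0,\delta_1,I$.

A *step* $s=(t,i)$ is the attachment of the $i$-th edge of vertex $t\ge 2$. It is *early* if $t\le\tau$ and *late* otherwise. There are $m(\tau-1)\sim mn$ early steps and $m\Delta$ late steps.

Let $\pi_s$ be the empirical degree distribution of the vertices $0,\dots,t-1$ just before step $s$. It is supported on $\{k\ge m\}$, and its mean is deterministic:
$$\mu_s=\frac{2m(t-1)+i-1}{t}\in[m,2m],\qquad \mu_s=2m+O(1/t).$$
Let $D_s$ be the degree of the chosen vertex just before it receives the edge. Write $\mathbb P_s$ and $\mathbb E_s$ for conditioning on everything before step $s$. The attachment rule says that
$$\mathbb P_s(D_s=k)=\frac{k+\theta_t}{\mu_s+\theta_t}\,\pi_s(k).\tag{1}$$

Martingale differences are orthogonal. So for uniformly bounded deterministic functions $f_s$ and a deterministic set $S$ of steps, Chebyshev's inequality gives
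$$\sum_{s\in S}\big(f_s(D_s)-\mathbb E_sf_s(D_s)\big)=O_P\big(\sqrt{|S|}\big).\tag{2}$$

### 2.1 The degree distribution

For $k\ge m$ put $\lambda_k=m(k+\delta_0)/(2m+\delta_0)$, and define $p_k$ recursively by
$$p_k=\mathbf 1_{\{k=m\}}+\lambda_{k-1}p_{k-1}-\lambda_kp_k .$$
Quantities with index $m-1$ are taken to be zero, so $p_m=p$. Let
$$X_k(t)=N_k(t)-(t+1)p_k,\qquad e_s=\frac1t+\sum_{k\ge m}|\pi_s(k)-p_k| .$$

**Lemma 3.** *The sequence $(p_k)$ is a probability distribution with mean at most $2m$, and*
$$X_m(\tau)=O_P(\sqrt n),\qquad \sum_{s\text{ early}}e_s=n\cdot o_P(1),\qquad \sum_{s\text{ late}}e_s=\Delta\cdot o_P(1).$$

*Proof.* Consider first the process with no change, which agrees with ours up to time $\tau$. In this proof constants may also depend on $k$. We have
$$N_k(t)-N_k(t-1)=\mathbf 1_{\{k=m\}}+\sum_{i=1}^m\big(\mathbf 1_{\{D_{t,i}=k-1\}}-\mathbf 1_{\{D_{t,i}=k\}}\big).\tag{3}$$
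Since $\pi_{t,i}(k)=N_k(t-1)/t+O(1/t)$, rule (1) gives
$$\sum_{i=1}^m\mathbb P_{t,i}(D_{t,i}=k)=\frac{\lambda_kN_k(t-1)+O(1)}t .\tag{4}$$
Write $x=X_{k-1}(t-1)$ and $y=X_k(t-1)$. By (3), (4) and the definition of $p_k$,
$$\mathbb E[X_k(t)-y\mid G_{t-1}]=\frac{\lambda_{k-1}x-\lambda_ky+O(1)}{t}.$$
The increment $X_k(t)-y$ is bounded, and $y=O(t)$. Expanding the square and then maximising over $y$, we get
$$\mathbb EX_k(t)^2-\mathbb EX_k(t-1)^2=\frac2t\,\mathbb E\big[\lambda_{k-1}xy-\lambda_ky^2\big]+O(1)\le\frac{\lambda_{k-1}^2}{2\lambda_k}\cdot\frac{\mathbb EX_{k-1}(t-1)^2}{t}+O(1).$$
Induction on $k$, starting from $X_{m-1}=0$, shows that $\mathbb EX_k(t)^2=O(t)$. This gives the bound on $X_m(\tau)$. It also gives $\pi_s(k)\to p_k$ in $L^2$ as $t\to\infty$, for each $k$.

Every $\pi_s$ has mean at most $2m$, and hence mass at most $2m/K$ above $K$. It follows that $(p_k)$ is a probability distribution with mean at most $2m$, and that $\mathbb Ee_s\to0$ as $t\to\infty$. Averaging gives the bound for early steps.

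Now return to the process with the change. After time $\tau$, at most $(m+1)\Delta$ vertices are added or change degree. So every late step satisfies $e_s\le e_{\tau+1,1}+O(\Delta/n)$. The right side is $o_P(1)$, because $\pi_{\tau+1,1}$ is the degree distribution of $G_\tau$, which the change does not affect. ∎

### 2.2 The number of vertices of minimal degree

By (3),
$$N_m(n)=N_m(\tau)+\Delta-\sum_{s\text{ late}}\mathbf 1_{\{D_s=m\}} .$$
For late $s$, rule (1) gives $\mathbb P_s(D_s=m)=\lambda(\delta_1)p/m+O(e_s)$. Also $1-p-\lambda(\delta_1)p=ph$, since $1-p=\lambda(\delta_0)p$. Thus (2) and Lemma 3 yield
$$T=X_m(\tau)+\Delta\big(ph+o_P(1)\big)+O_P\big(1+\sqrt\Delta\big).\tag{5}$$

### 2.3 The drift of the score

Let $k\ge m$. A vertex ends with degree greater than $k$ if and only if it is chosen while it has degree $k$, and this happens at most once. So $N_{>k}(n)=\#\{s:D_s=k\}$, and
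$$\ell'(\delta)=\sum_sY_s(\delta),\qquad Y_s(\delta)=\frac1{D_s+\delta}-\frac1{\mu_s+\delta}.\tag{6}$$
The summands are uniformly bounded for $\delta\in I$. By (1),
$$(\mu_s+\theta_t)\,\mathbb E_sY_s(\delta)=\sum_k\pi_s(k)\frac{k+\theta_t}{k+\delta}-\frac{\mu_s+\theta_t}{\mu_s+\delta}.$$
Subtracting $1$ from each fraction gives the first identity:
$$\boxed{\ \mathbb E_sY_s(\delta)=\frac{\theta_t-\delta}{\mu_s+\theta_t}\,J_s(\delta),\qquad J_s(\delta)=\sum_k\frac{\pi_s(k)}{k+\delta}-\frac1{\mu_s+\delta}.\ }\tag{7}$$

The function $1/(z+\delta)$ is bounded and Lipschitz on $\{z\ge m,\ \delta\in I\}$. Hence $J_s(\delta)=J+O(e_s+|\delta-\delta_0|)$, where
$$J=\sum_k\frac{p_k}{k+\delta_0}-\frac1{2m+\delta_0}.$$
The distribution $(p_k)$ has mean at most $2m$, and it is not a point mass because $0<p<1$. The strict form of Jensen's inequality therefore gives $J>0$. Put $v=mJ/(2m+\delta_0)>0$.

Let $d=d_n\to\delta_0$ be deterministic. Summing (7) over early and late steps and using Lemma 3,
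$$\sum_s\mathbb E_sY_s(d)=mn\,\frac{\delta_0-d}{2m+\delta_0}\big(J+o_P(1)\big)+m\Delta\,\frac{\delta_1-d}{2m+\delta_1}\big(J+o_P(1)\big).$$
Consequently
$$\ell'(d)=M(d)-n(d-\delta_0)\big(v+o_P(1)\big)+\Delta\big(vb+o_P(1)\big),\tag{8}$$
where $M(d)=\sum_s\big(Y_s(d)-\mathbb E_sY_s(d)\big)$ is $O_P(\sqrt n)$ by (2).

### 2.4 The sign of the score locates the maximiser

**Lemma 4.** *There is a constant $C$ such that, for every $n\ge2$, every realisation of $G_n$ and every $d\in I$,*
$$\ell'(d)>C\log n\ \Longrightarrow\ \hat\delta\ge d,\qquad\qquad \ell'(d)<-C\log n\ \Longrightarrow\ \hat\delta\le d.$$

*Proof.* Replacing $\mu_s$ by $2m$ in (6) changes the sum by $O(\sum_{t\le n}1/t)=O(\log n)$, uniformly on $I$. Now apply
$$A^2\Big(\frac1B-\frac1A\Big)=\frac{(A-B)^2}B+A-B$$
with $A=2m+\delta$ and $B=D_s+\delta$. This gives the second identity:
$$\boxed{\ (2m+\delta)^2\,\ell'(\delta)=\sum_s\Big[\frac{(2m-D_s)^2}{D_s+\delta}+2m-D_s\Big]+O(\log n).\ }\tag{9}$$
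Each term of the sum is nonincreasing in $\delta$, and $(2m+\delta)^2\ge1$. Take $C$ to be twice the constant in the error term. If $\ell'(d)>C\log n$, then $\ell'>0$ on all of $I$ to the left of $d$, so no maximiser lies there. The other implication is symmetric. ∎

### 2.5 Conclusion

Now assume $\Delta\gg\sqrt n$. Then (5) and Lemma 3 give $T/\Delta\to ph$ in probability.

For each fixed real $x$, equation (8) gives
$$\frac1\Delta\,\ell'\Big(\delta_0+\frac{x\Delta}n\Big)\to v(b-x)\quad\text{in probability}.$$
Take $x=b-\varepsilon$ and $x=b+\varepsilon$, for any $\varepsilon>0$. Since $v>0$ and $\Delta\gg\log n$, Lemma 4 shows that, with probability tending to one,
$$b-\varepsilon\le \frac{n(\hat\delta-\delta_0)}\Delta\le b+\varepsilon .$$
This is the second limit.

Finally, $p_m'(\delta_0)=-p^2m^2/(2m+\delta_0)^2$, so $p_m'(\delta_0)\,b=p^2h$. Since $\hat\delta\to\delta_0$ in probability,
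$$\frac Q\Delta=\frac T\Delta-\frac{n\big(p_m(\hat\delta)-p_m(\delta_0)\big)}{\Delta}\to ph-p^2h=p(1-p)h$$
in probability. This proves Theorem 1, and with it Corollary 2 and Theorem A. ∎

**Remark.** Theorem 1 explains why estimating $\delta_0$ does not cancel the signal. Up to $o_P(\Delta/n)$, the fitted value $\lambda(\hat\delta)$ equals $\lambda(\delta_0)-h\Delta/n$, which is the plain time average of $\lambda(\theta_t)$. The value of $\lambda$ suggested by the minimal-degree count is $n/N_m(n)-1$. To the same accuracy it equals $\lambda(\delta_0)-p^{-1}h\Delta/n$. So the count gives the recent past $1/p$ times as much weight as the likelihood does.

## 3. Complement: calibration and the critical window

This section is not needed for Theorem A. It shows that (5), (8) and Lemma 4 also give the other three testing theorems of [1], and the limiting power when $\Delta$ is of order $\sqrt n$. We use the weighted martingale of [2, 12] and pair it with the score, as in [1, Section 9.1].

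The one outside result is the martingale central limit theorem [10, Corollary 3.1], in the following form. Suppose that the entries of a martingale difference array are bounded by constants tending to $0$. Suppose also that the row sums of the conditional variances converge in probability to a constant. Then the row sums are asymptotically centred normal with that variance.

Write $\lambda=\lambda(\delta_0)$, $p'=p_m'(\delta_0)$ and $q=\lambda p/m$, and set
$$w=\frac{mq(1-q)}{1+2\lambda},\qquad \sigma^2=w-\frac{(p')^2}v .$$
These are the variances called $w$ and $w+u$ in [1].

**Theorem 5.** *We have $\sigma^2>0$. If $\Delta/\sqrt n\to c\in[0,\infty)$, which includes the null model $\Delta=0$, then*
$$\frac T{\sqrt n}\Rightarrow\mathcal N(cph,\,w),\qquad \frac Q{\sqrt n}\Rightarrow\mathcal N\big(cp(1-p)h,\,\sigma^2\big).$$

*Proof.* Let $\xi_s=\mathbf 1_{\{D_s=m\}}-\mathbb P_s(D_s=m)$, and define
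$$U=-\frac1{\sqrt n}\sum_{s\text{ early}}\Big(\frac t\tau\Big)^{\lambda}\xi_s,\qquad V=\frac1{\sqrt n}\sum_{s\text{ early}}Y_s(\delta_0).$$
Both are sums of martingale differences of size $O(n^{-1/2})$. For $V$ this follows from (7).

*Linearising $T$.* For $t\le\tau$, equations (3) and (4) give
$$X_m(t)=\Big(1-\frac\lambda t\Big)X_m(t-1)-\sum_{i=1}^m\xi_{t,i}+O(1/t).$$
Multiply by $t^\lambda$, use $t^\lambda(1-\lambda/t)=(t-1)^\lambda+O(t^{\lambda-2})$ and $X_m(t-1)=O(t)$, and sum over $t$. The sum telescopes to $X_m(\tau)=\sqrt n\,U+O(1)$. By (5),
$$T/\sqrt n=U+cph+o_P(1).\tag{10}$$

*Linearising $Q$.* Fix $x$ and let $d=\delta_0+x/\sqrt n$. The difference $M(d)-\sqrt n\,V$ is a sum of martingale differences. They are $O(n^{-1/2})$ at early steps and bounded at late steps, so its second moment is $O(1+\Delta)=o(n)$. Thus (8) gives
$$\ell'(d)/\sqrt n=v(W-x)+o_P(1),\qquad W=bc+V/v .$$
Apply Lemma 4 at the finitely many points $x\in\varepsilon\mathbb Z\cap[-K,K]$. With probability tending to one, either $|W|>K-2\varepsilon$ or $|\sqrt n(\hat\delta-\delta_0)-W|\le2\varepsilon$. Since $W=O_P(1)$ and $K,\varepsilon$ are arbitrary, $\sqrt n(\hat\delta-\delta_0)=W+o_P(1)$. Using $p'b=p^2h$, we obtain
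$$Q/\sqrt n=U-(p'/v)V+cp(1-p)h+o_P(1).\tag{11}$$

*The joint limit.* For early $s$, rule (1) and $\mathbb E_sY_s(\delta_0)=0$ give
$$\begin{aligned}
\mathbb E_s\xi_s^2&=q(1-q)+O(e_s),\\
\mathbb E_sY_s(\delta_0)^2&=\frac{J_s(\delta_0)}{\mu_s+\delta_0}=\frac vm+O(e_s),\\
\mathbb E_s[\xi_sY_s(\delta_0)]&=\mathbb P_s(D_s=m)\Big(\frac1{m+\delta_0}-\frac1{\mu_s+\delta_0}\Big)=-\frac{p'}{mp}+O(e_s).
\end{aligned}$$
For $a\ge0$ we have $n^{-1}\sum_{s\text{ early}}(t/\tau)^a\to m/(1+a)$. By Lemma 3, the summed conditional variances of $U$ and $V$ therefore tend to $w$ and $v$. Their summed conditional covariance tends to $p'/(p(1+\lambda))=p'$. The martingale central limit theorem, applied to $U$ in (10) and to $U-(p'/v)V$ in (11), gives both limits.

*Positivity.* The Cauchy–Schwarz inequality for the three conditional moments gives, in the limit, $(p'/(mp))^2\le q(1-q)v/m$. Hence
$$(p')^2\le\frac{1+2\lambda}{(1+\lambda)^2}\,wv<wv .\qquad∎$$

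**Consequences.** The quantity $\sigma=\sigma(\delta_0)$ is continuous in $\delta_0$. Indeed, each $p_k$ is continuous, and the tail beyond $K$ of the series defining $J$ is at most $1/(K+\delta_0)$.

Let $z$ be the upper $\alpha/2$ quantile of a standard normal variable $Z$. Consider the tests that reject when
$$|T|\ge z\sqrt{nw}\qquad\text{and when}\qquad|Q|\ge z\sqrt n\,\sigma(\hat\delta).$$
By Theorem 5 both have asymptotic level $\alpha$. By Theorem 1 their power tends to one when $\delta_1\ne\delta_0$ and $\sqrt n\ll\Delta\ll n$. This recovers [1, Theorems 3.5 and 3.6].

When $\Delta/\sqrt n\to c$, the power of the second test tends to
$$\mathbb P\big(|Z+cp(1-p)h/\sigma|\ge z\big).$$
For $c>0$ this regime is not covered by the limit theorem for $Q$ in [1].

The error bounds of [1, Theorem 3.1], for known $\delta_0$, follow from Theorems 1 and 5 and the Gaussian tail bound, because $w\le4m^2$ and $ph=1-p_m(\delta_0)/p_m(\delta_1)$. We do not reprove the mean-centred limit theorems under the alternative in [1, Theorem 4.1]. None of the conclusions above needs them.
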